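\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}\newcommand{\cB}{\mathcal B}

\begin{document}

\title{Two-stage evolution and stationary distribution of a dissipative
time-dependent oval billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the evolution of the full velocity distribution of the dissipative
random-phase oval billiard, in its static-wall form, without any assumption on
the collision angles. The deformation $\e$ and the inelasticity $1-\gamma$ tend
to zero with $(1-\gamma)/\e^{3/2}$ fixed. The normal velocity relaxes in about
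$(1-\gamma)^{-1}$ collisions, and an initially slow ensemble reaches the known
saturation velocity $U$. We prove that this plateau is transient. The tangential
velocity then diffuses through the resonance islands, on a scale of
$\e^{-2}+\e^{-1/2}(1-\gamma)^{-1}$ collisions. For the three-lobed oval the
limiting dynamics converges to a density proportional to
$V^{2/3}e^{-V^2/2U^2}|\cos\alpha|^{-1/3}$, where $V$ is the speed and $\alpha$
the angle with the tangent. Its mean squared velocity is $5U^2/3$, and
equipartition fails.
\end{abstract}

\maketitle

{\bf Particles that collide inelastically with a randomly vibrating oval wall
heat up and then reach a plateau. Existing theories of this process take the
distribution of the collision angles as an input. Close to the circle we compute
that distribution from the mapping. There are two crossovers instead of one, the
final state is not uniform in the angle, and for the three-lobed oval its
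temperature exceeds the accepted value by the factor $5/3$.}

\section{Introduction}

A particle in a billiard with a moving boundary may gain energy without bound
\cite{LRA}. In the oval billiard
\[
R(\theta,t)=1+\e[1+\eta\cos t]\cos p\theta ,
\]
a normal restitution coefficient $\gamma<1$ is observed to stop this Fermi
acceleration \cite{OL}. Galia, Oliveira and Leonel \cite{GOL} randomized the
phase of the wall and assumed that the collision angles are uniformly
distributed. They obtained
\begin{equation}\label{old}
\overline{V^2}(n)=V_0^2e^{-\delta n}+U^2(1-e^{-\delta n}),\qquad
\delta=\frac{1-\gamma^2}{2},\qquad
U=\frac{\eta\e}{2}\sqrt{\frac{1+\gamma}{1-\gamma}},
\end{equation}
and deduced scaling exponents and a temperature from it.

The same closure underlies the heat transfer model of Ref.~\cite{LGBO} and the
recent review \cite{review}. Hansen \emph{et al.} \cite{Hansen} allowed
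nonuniform angles. They assumed that angle and speed are independent, and their
formula contains two angular averages that it does not determine. Da Fonseca
\emph{et al.} \cite{Fonseca} obtained a speed distribution from a postulated
diffusion equation. None of these works derives the distribution from the
mapping, and each has a single saturation crossover.

Here we give such a derivation for a weakly deformed oval. The resonance islands
of the static table control the answer. Near each island the motion is that of a
pendulum with diffusion. This local problem, with constant diffusivity, was
studied for plasma waves by Zakharov and Karpman \cite{ZK} and for shear flows by
Haberman \cite{Hab}. Its two regimes are the banana and plateau regimes of
tokamak transport \cite{GS}. In the billiard the diffusivity vanishes where the
wall does not move, and the collisions do not preserve a Gibbs measure. Our tools
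are perturbed test functions \cite{PSV} and occupation measures \cite{Kurtz}.
Diffusion limits for other random nearly integrable maps, away from resonances,
are proved in Ref.~\cite{CGK}.

Section~\ref{model} defines the mapping and Sec.~\ref{results} states the
results. The proofs are in Sec.~\ref{proofs}. Section~\ref{thermo} discusses the
temperature, and Sec.~\ref{concl} concludes.

\section{The model and the map}\label{model}

We keep the reflection law and the wall velocity of Ref.~\cite{GOL}, with an
independent uniform phase $Z_n$ at each collision. We use the customary
static-wall form \cite{LL}: the wall transfers momentum but stays at
$R=1+\e\cos p\theta$, and a normal velocity that would point outward is reversed.

Put $x=p\theta$ mod $2\pi$ and measure velocities in units of $U$. The tangential
and normal speeds are $v=V\cos\alpha$ and $w=V\sin\alpha\ge0$. Define $\beta$ by
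$\tan\beta=R_\theta/R$. A collision keeps $x$ and $v$, and acts on $w$ by
\begin{equation}\label{kick}
w\mapsto\big|\gamma w+\sqrt{2\delta}\;b(x)\cos\beta\;\xi_n\big|,\qquad
b(x)=\sqrt2\cos x,\qquad \xi_n=\sqrt2\sin Z_n .
\end{equation}
The amplitude $\eta$ has dropped out. We call the zeros of $b$ \emph{nodes}.

Let $K$ be the transition operator of (\ref{kick}). On functions even in $w$ the
absolute value can be ignored. Since $\xi_n$ is bounded and symmetric, Taylor's
formula expands $K-1$ in powers of $\delta$. The $j$th term is a differential
operator in $w$ of order $2j$ with polynomial coefficients. Up to the factor
$\cos^2\beta=1+O(\e^2)$ in front of $b^2$, the first term is $\delta\Lambda$,
where
\[
\Lambda=b^2\partial_w^2-w\partial_w .
\]

The flight $B$ keeps $V$. With primes marking the end of the chord, conservation
of angular momentum and elementary geometry give
\[
R\cos(\alpha-\beta)=R'\cos(\alpha'+\beta'),\qquad
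\theta'-\theta=\alpha-\beta+\alpha'+\beta'.
\]
For small $\e$ the table is strictly convex, so $B$ is smooth up to $\alpha=0$,
where it is the identity \cite{Laz}. Expansion in $\e$ gives
\begin{equation}\label{flight}
B^{\pm1}:\quad x\mapsto x\pm2p\alpha+O(\e\alpha),\qquad
\alpha\mapsto\alpha\pm2\e q(\alpha)\sin(x\pm p\alpha)+O(\e^2\alpha),
\end{equation}
with $q=p\cos p\alpha-\cot\alpha\sin p\alpha$. The reflection $x\mapsto-x$
conjugates $B$ to $B^{-1}$, and $B$ preserves the measure
\[
d\ell=(R^2+R_\theta^2)^{1/2}\,w\,dv\,dw\,dx/2\pi .
\]

Let $S_n=(x_n,v_n,w_n)$ be the state after the $n$th collision and
$S_n^-=B(S_{n-1})$ the state before it. Then
\begin{equation}\label{mart}
f(S_n)-\sum_{j=1}^n\cG f(S_j^-)\ \text{ is a martingale, where }\
\cG f=Kf-f\circ B^{-1}.
\end{equation}

\section{Results for the stochastic dynamics}\label{results}

By symmetry we take $v_0>0$. The \emph{resonances} are the angles
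$\alpha_k=k\pi/p$ with $1\le k<p/2$. Write $\av\cdot$ for the average over $x$.
On the cylinder with coordinates $(x,y)$, $y\in\mathbb R$, define
\[
\cT=y\partial_x+\sin x\,\partial_y,\qquad
\cA=\cT+\nu b^2\partial_y^2\qquad(\nu>0).
\]
We show below that $\cA\chi=-\sin x$ has a bounded solution, unique up to a
constant. It defines a scaling function, the same for all $p$ and $k$:
\begin{equation}\label{F}
F(\nu)=\int\av{\chi\sin x}\,dy=\nu\int\av{b^2\chi_y^2}\,dy .
\end{equation}
Let $M(w)=\sqrt{2/\pi}\,e^{-w^2/2}$ and, for $\kappa>0$,
\begin{equation}\label{D}
D_k(v)=2p\,v^3\,\frac{\tan^2\alpha_k}{\cos^2\alpha_k}\,M(v\tan\alpha_k)\,
F\Big(\frac{\kappa\cos^4\alpha_k}{2pv^2}\Big).
\end{equation}

\begin{theorem}\label{main}
Fix an integer $p\ge3$, a number $\kappa>0$ and an initial state with
$v_0,w_0>0$. Let $\e\to0$ with $\delta=\kappa\e^{3/2}$.
\begin{enumerate}
\item[(i)] For $n=\lfloor s/\delta\rfloor$, the process $(v_n,w_n)$ converges in
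law to $(v_0,|O_s|)$. Here $O$ is the Ornstein--Uhlenbeck process with generator
$\partial_w^2-w\partial_w$, started at $w_0$. Moreover,
\begin{equation}\label{first}
\mathbb E V_n^2\to v_0^2+w_0^2e^{-2s}+1-e^{-2s}.
\end{equation}
\item[(ii)] For $n=\lfloor t/\e^2\rfloor$, the process $v_n$ converges in law to
the diffusion $v(t)$ on $(0,\infty)$ with generator
\begin{equation}\label{L}
\cL\varphi=\sum_k\Big[(D_k\varphi')'
-\Big(v+\frac{\cot^2\alpha_k}{v}\Big)D_k\varphi'\Big].
\end{equation}
This diffusion reaches neither endpoint. For each $t>0$, $w_n$ is asymptotically
independent of $v_n$ and has limiting density $M$.
\item[(iii)] The function $F$ is smooth, and there are absolute constants
$c,C>0$ such that
\[
c\min(\nu,1)\le F(\nu)\le C\min(\nu,1).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{stat}
Let $p=3$. For every $\kappa$ and every initial state as above, the limiting law
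of $(V,\alpha)$ in part (ii) converges in total variation, as $t\to\infty$, to
the density
\begin{equation}\label{P}
P(V,\alpha)=\frac{2^{7/6}}{\sqrt\pi\,\Gamma(1/3)}\,
V^{2/3}e^{-V^2/2}(\cos\alpha)^{-1/3},\qquad 0<\alpha<\pi/2 .
\end{equation}
Under this law $\overline{w^2}=1$, $\overline{v^2}=2/3$ and
$\overline{V^2}=5/3$.
\end{theorem}

By conditioning, the statements on convergence in law extend to any fixed initial
ensemble in which $v_0w_0\ne0$ almost surely.

\section{Analytical approach}\label{proofs}

Put $h=\sqrt\e$, so that $\delta=\kappa h^3$. In the variable
$y=(\alpha-\alpha_k)/h$, Eqs.~(\ref{kick}) and (\ref{flight}) give
$\cG=2ph\,\cA+O(h^2)$ for bounded $y$, with
\begin{equation}\label{nu}
\nu=\kappa\cos^2\alpha_k/(2pV^2).
\end{equation}
We first solve equations for $\cA$. We then use the solutions to correct
observables, so that the sum in (\ref{mart}) can be averaged.

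Fix an open interval $J\ni v_0$ with compact closure in $(0,\infty)$. We stop the
chain at the first index $\tau$ with $v_\tau\notin J$. A collision can raise $V$
only if $w\le C\delta^{-1/2}$. Hence, up to $\tau$, we have
$V\le C\delta^{-1/2}$ and the steps of $v$ are $O(h^{1/2})$. For bounded $v$,
expansion of the polynomial $V^{2j}$ gives
$KV^{2j}\le(1-c_j\delta)V^{2j}+C_j\delta$. Therefore
\begin{equation}\label{mom}
\sup_{h,n}\mathbb E[V_n^{2j};\,n\le\tau]<\infty\quad\text{for every }j .
\end{equation}
Throughout, $\Theta$ is a smooth even function with values in $[0,1]$, equal to
$0$ on $[-1,1]$ and to $1$ outside $[-2,2]$.

\subsection{The resonance layer}

Let $\cS^m$ be the class of smooth $f(x,y,V)$ such that
$|\partial_x^i\partial_y^j\partial_V^lf|\le C_{ijl}(1+|y|)^{m-j}$, locally
uniformly in $V>0$. Put
\[
\cD^m=\{f\in\cS^m:\av f\in\cS^{m-1}\},\qquad
\cU^m=\{u_0(y,V)+u_1:\ u_0'\in\cS^m,\ u_1\in\cS^{m-1}\},
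\]
where $u_0'=\partial_yu_0$. We will use $\av{b^2}=1$ and the identity
\begin{equation}\label{flux}
\int\av{\cA u}\,dy=\big[\av{u\sin x}+\nu\av{b^2u_y}\big]_{y=-\infty}^{y=\infty}.
\end{equation}

\begin{lemma}\label{layer}
Let $m\le-1$, $f\in\cD^m$ and $\int\av f\,dy=0$. Then $\cA u=f$ has a solution in
$\cU^m$. Every bounded solution of $\cA u=0$ is constant.
\end{lemma}

\begin{proof}
\emph{Reduction.} Take $u_0'=\nu^{-1}\int_{-\infty}^y\av f\in\cS^m$. Then
$f-\cA u_0\in\cS^m$ has zero mean in $x$, and we take
$u_1=\Theta(y)y^{-1}\partial_x^{-1}(f-\cA u_0)$. The residual $f-\cA(u_0+u_1)$
lies in $\cS^{m-2}\subset\cD^{m-1}$, and has zero integral by (\ref{flux}).
Iterating and summing asymptotically (Borel's lemma), we reduce to the case where
$f$ is a Schwartz function.

\emph{Regularity.} The fields $\cT$, $b\partial_y$ and
$[\cT,b\partial_y]=yb'\partial_y-b\partial_x$ span the plane unless $b=y=0$. At
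such a point $\cT=\pm\partial_y$, and the $\partial_x$ component of
$\mathrm{ad}_\cT^3(b\partial_y)$ is $-3b'\sin x\neq0$. By H\"ormander's theorem
\cite{Hor}, distributional solutions of the equations below are smooth and obey
local estimates.

\emph{The ends.} Choose a positive Schwartz function $\varpi(y)\ge|f|$. Suppose
that $|u|\le1$ and $(\cA-s\varpi)u=f$ with $0\le s\le1$. For large $|y|$ use the
invariant $I=\mathrm{sgn}(y)\sqrt{y^2+2\cos x}$ of $\cT$ as a coordinate:
\[
\cA=y\partial_x+\nu b^2\big[(y/I)^2\partial_I^2+2I^{-3}\cos x\,\partial_I\big].
\]
We treat $I>0$; the other end is the same. The functions
$H_j=I^{-j}-\nu j(j+1)I^{-j-3}\partial_x^{-1}(b^2-1)$ satisfy
$\cA H_j\sim\nu j(j+1)I^{-j-2}$. Apply the maximum principle to
$\pm u+C_NH_N-\lambda H_{-1/2}$ and let $\lambda\downarrow0$. If $o(Y)$ denotes
the oscillation of $u$ on $I\ge Y$, we obtain for every $N$
\[
o(Y)\le\operatorname*{osc}_{I=Y}u+O(Y^{-N}).
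\]
On $Y<I<3Y$ the equation is uniformly parabolic, with space variable $I/Y$ and
time $-Y^{-3}\int b^2dx$. Its coefficients are uniformly smooth in space, and
the source enters the energy estimates through its integral in $x$. The interior
energy estimates for the equation and its $I$ derivatives give
$|\partial_I^ju|\le C_jY^{-j}o(Y)+O(Y^{-N})$ on $I=2Y$, for $j\ge1$. The equation
then bounds $\partial_xu$ on that circle, so that
\[
o(2Y)\le CY^{-3}o(Y)+O(Y^{-N}).
\]
Thus $u$ tends to a constant at each end, faster than any power and with all
derivatives. The bounds are uniform.

\emph{Existence.} For $s>0$, the Feynman--Kac formula gives a solution $u_s$ of
$(\cA-s\varpi)u_s=f$ with $|u_s|\le1/s$. By (\ref{flux}),
$\int\av{\varpi u_s}dy=0$. If $u$ is bounded and $\cA u=0$, then (\ref{flux})
applied to $u^2$ gives $bu_y=0$. Hence $yu_x=0$ and $u$ is constant.

Suppose that $\sup|u_s|$ were unbounded as $s\to0$. After normalization, a
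subsequence would converge to a bounded solution of $\cA u=0$. The limit would be
nonzero, by the estimates at the ends, and orthogonal to $\varpi$. This is
impossible, so a subsequence of $u_s$ converges to the required solution.

The same argument gives bounds that are uniform for $\nu$ in a compact set and $f$
in a bounded set of Schwartz functions. Difference quotients in $V$ solve
equations of the same kind, since $b^2u_{yy}$ is a Schwartz function with zero
integral. This gives smoothness in $V$.
\end{proof}

Put $E_0=y+\Theta(y)\cos x/y$. For $|y|\ge2$ we have
$\cA E_0=-y^{-2}\sin x\cos x+2\nu y^{-3}b^2\cos x$. So $\cA E_0\in\cD^{-2}$, and
its integral vanishes by (\ref{flux}). Let $u^*\in\cU^{-2}$ solve
$\cA u^*=-\cA E_0$. Then
\[
\chi=\Theta(y)\cos x/y+u^*
\]
is bounded and satisfies $\cA\chi=-\sin x$. The two expressions in (\ref{F})
agree by (\ref{flux}) applied to $\chi^2$, and $F$ is smooth.

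\subsection{Corrected observables}

Call a family of functions, indexed by $h$, \emph{tame} if it has two properties
on the region visited up to $\tau$. It is bounded by $C(1+w)^C$, and it is
equicontinuous on compact sets that avoid the resonances. We write $\simeq$ for
equality up to $h^4$ times a tame family. Derivatives in $\alpha$ are taken at
fixed $V$.

\begin{lemma}\label{test}
Let $\psi(v,w)$ be smooth, even in $w$ and supported in a compact range of $v>0$.
Suppose that it has compact support or does not depend on $w$. Then there is a
function $g$ with $|g-\psi|\le Ch(1+w)^C$ and $\cG g\simeq\delta\Lambda\psi$.
\end{lemma}

\begin{proof}
For each $k$ put $z=(\cos\alpha_k-\cos\alpha)/\sin\alpha_k$ and $y=z/h$. These
variables are defined everywhere and are even in $w$. We take $\nu$ from
(\ref{nu}). Layer terms are summed over $k$, and all of them have compact support
in $V>0$. Note that $h|y|$ is bounded.

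\emph{Layer functions.} Under $B^{-1}$, $x$ moves by $-2phy+O(h^2+h^2y^2)$ mod
$2\pi$, and $y$ moves by $-2hqz_\alpha\sin(x-p\alpha)+O(h^3)$. Taylor's formula
gives
\begin{equation}\label{c1}
\cG(hu)\simeq2ph^2\cA u+h^3\cD^{-1}\quad(u\in\cU^{-2}),\qquad
\cG(h^2u)\simeq2ph^3\cA u\quad(u\in\cU^{-1}).
\end{equation}
Here $\cD^{-1}$ stands for an element of that class that does not depend on $h$.

Indeed, in the first formula all terms of order $h^3$ lie in $\cS^{-2}$, except
for multiples of
\[
y^2\partial_xu_1,\qquad y^2\partial_x^2u_1,\qquad
yu_0'\,\partial_z[qz_\alpha\sin(x-p\alpha)]_{z=0}.
\]
These lie in $\cS^{-1}$ and have zero mean. The largest remainders are $h^4$ times
$y^3\partial_x^ju_1$ and $y^2u_0'$, which are bounded. In the second formula they
are $h^4$ times $y^2\partial_x^ju_1$, $yu_0'$ and $h\partial_V^ju_0$, which are
bounded too. Away from $z=0$ a derivative in $z$ costs a factor $1/(h|y|)=O(1)$,
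which gives equicontinuity.

\emph{Outer correction.} Define
\[
\psi^\sharp=\psi+\e\,\frac{q\psi_\alpha\cos x}{\sin p\alpha}\prod_k\Theta(y).
\]
It is smooth and even at $w=0$. Since
$\cos x-\cos(x-2p\alpha)=-2\sin p\alpha\sin(x-p\alpha)$, the terms of order $\e$
in $\psi^\sharp-\psi^\sharp\circ B^{-1}$ cancel where $\Theta=1$.

Let $E(x,\alpha,V)$ be the coefficient of $\e^2$ there. We claim that $\av E=0$.
The coefficient of $\psi_{\alpha\alpha}$ in $\av E$ is
\[
-2q^2\av{\sin^2(x-p\alpha)}
+2q^2\av{\sin(x-p\alpha)\cos(x-2p\alpha)}/\sin p\alpha=0 ,
\]
so $\av E=e_1(\alpha)\psi_\alpha$. Invariance of $\ell$ gives
$\int e_1\psi_\alpha\sin\alpha\,d\alpha=0$ for every $\psi_\alpha$ supported away
from the zeros of $\sin p\alpha$. Hence $e_1=0$.

The correction has a simple pole at $z=0$, so $E=E_2/z^2+E_1/z+O(1)$, with
$\av{E_1}=0$. Thus $\e^2E\simeq h^2E_2/y^2+h^3E_1/y$. The other singular terms
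have poles of the sizes $\e^3/z^3$, $\delta\e/z^3$ and $\delta^2\e/z^5$. Their
contributions at order $h^3$ lie in $\cS^{-2}$, and all further terms are
$O(h^4)$. The terms produced by $\Theta$ have compact support in $y$.

Write $\psi_\alpha^k=\psi_\alpha(V,\alpha_k)$. For bounded $y$ we have
$\psi^\sharp=\psi(V,\alpha_k)+h\psi_\alpha^kE_0+O(h^2)$, which identifies the
term of order $h^2$. Altogether,
\begin{equation}\label{c2}
\cG\psi^\sharp\simeq\delta\Lambda\psi+2ph^2\psi_\alpha^k\cA E_0+h^3\cD^{-1}.
\end{equation}
By (\ref{c1}), adding $h\psi_\alpha^ku^*$ cancels the term of order $h^2$. What
remains is $2ph^3f$, for some $f\in\cD^{-1}$.

\emph{Last correction.} Let $a(y)$ be smooth and equal to $|y|$ for $|y|\ge1$.
Let $\omega(\alpha)$ be a cutoff near $\alpha_k$, and put
$\psi_k=c(V)\omega(\alpha)\,ha(y)$. For $|y|\geq1$ this is the smooth function
$\pm c\,\omega z$. The computation leading to (\ref{c2}) applies on each side and
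gives
\[
\cG(h\psi_k^\sharp)\simeq2ph^3c\,f_1,\qquad
f_1=\cA\big(a+\Theta\cos x/|y|\big)\in\cD^{-2}.
\]
By (\ref{flux}), $\int\av{f_1}dy=2\nu$. Choose $c(V)$ so that $f+cf_1$ has zero
integral. Lemma~\ref{layer} gives $\tilde u\in\cU^{-1}$ with
$\cA\tilde u=-f-cf_1$. The required function is
\begin{equation}\label{g}
g=\psi^\sharp+\sum_k\big(h\psi_\alpha^ku^*+h\psi_k^\sharp+h^2\tilde u\big).
\qedhere
\end{equation}
\end{proof}

\subsection{Average over the orbit}

Consider $N\ge c/\delta$ collisions following an arbitrary index $n_0$. Let
$0\le\Psi\le1$ depend on the orbit up to $n_0$, and define the measure
\[
\mu_h(f)=\frac1N\,\mathbb E\Big[\Psi\sum_{n_0<n\le n_0+N,\ n\le\tau}
f(S_n^-)\Big].
\]
These measures are tight by (\ref{mom}). From (\ref{mart}),
\begin{equation}\label{almost}
|\mu_h(\cG f)|\le2N^{-1}\sup|f|\le C\delta\sup|f| .
\end{equation}

\begin{lemma}\label{occ}
Let $\mu$ be the weak limit of a sequence $\mu_h$ with $h\to0$. Then:
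\begin{enumerate}
\item[(a)] $\mu$ gives no mass to the lines $\sin2p\alpha=0$;
\item[(b)] $\mu(b^2f)=\mu(f)$ for all bounded $f(v,w)$;
\item[(c)] if $N\delta\to\infty$, then $\mu=\rho_0(dv)\,M(w)\,dw\,dx/2\pi$ for
some measure $\rho_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first deduce (b) and (c) from (a). By (\ref{almost}), $\mu$ is invariant under
$x\mapsto x+2p\alpha$. Away from the lines this forces the average of $e^{2ix}$
to vanish. Since $b^2=1+\cos2x$, we get (b).

If $N\delta\to\infty$, then (\ref{almost}), Lemma~\ref{test} and (b) give
$\mu(\psi_{ww}-w\psi_w)=0$ for all compactly supported $\psi$ even in $w$. So the
conditional density of $w$ is $M$. Then $\alpha/\pi$ is almost surely irrational,
and $x$ is uniform. This is (c).

The point of (a) is to exclude long stays on orbits that hit only nodes. Fix a
line $\alpha=\alpha_*\in[0,\pi/2)$, let $m_*$ be its mass, and put
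$y=(\alpha-\alpha_*)/h$.

\emph{Step 1: the mass is at the nodes.} Apply Lemma~\ref{test} and
(\ref{almost}) to $\psi=\sqrt{(\alpha-\alpha_*)^2+d^2}$, cut off outside a fixed
neighborhood of the line. We find that $\mu(\Lambda\psi)$ is bounded uniformly in
$d$. Hence
\[
\mu\big(b^2;\,|\alpha-\alpha_*|\le d\big)\le Cd .
\]

\emph{Step 2: the mass is at $y=0$.} Fix $\lambda>0$, and let $\omega_d$ be a
cutoff on the scale $|\alpha-\alpha_*|\sim d$. Take
$f=\omega_d\,\Theta(y/\lambda)\sin2x/(hy)$. Using $\cos2x=b^2-1$ and
$\sin2x=O(|b|)$, we obtain
\[
\cG f=-\omega_d\,\Theta(y/\lambda)\,\frac{\sin4phy}{hy}+O_\lambda(|b|)+o(1).
\]
The errors are supported in $|\alpha-\alpha_*|\le Cd$. Use (\ref{almost}), and
let $h\to0$ and then $d\to0$. By Step 1, the whole mass $m_*$ comes from
arbitrarily small neighborhoods of the points $b=y=0$ of the $(x,y)$ cylinder.
Compact sets that avoid these points have vanishing mass. Three cases remain.

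\emph{Step 3: $\alpha_*$ is a resonance.} Take $f=h^{-1}k(y)\sin x$, where $k$
has compact support and $k=y$ near $0$. Then
$\cG f=2pk'\sin^2x+O(|b|)+O(h)$, with support in a bounded range of $y$. So
$m_*=0$.

\emph{Step 4: $\cos p\alpha_*=0$.} Replace $\alpha$ by
$\alpha+\e q\cos x/\sin p\alpha$ in the definition of $y$. A flight now changes
$y$ by $O(h^3)$. On functions of period $\pi$ in $x$ with compact support in $y$,
\[
\cG=2ph\,\cB+O(h^2),\qquad\cB=y\partial_x+\nu b^2\partial_y^2,
\]
where $\nu$ is given by (\ref{nu}) with $\alpha_*$ in place of $\alpha_k$.

Test (\ref{almost}) with $h\sqrt{1+y^2}$, cut off as in Step 1. This gives
$\mu_h(b^2(1+y^2)^{-3/2})=O(h)$. Testing next with $k(y)\sin2x$, where $k$ has
compact support and $yk\ge0$, gives $\mu_h(yk)=O(h)$. So, away from $b=y=0$, a
subsequence of $\mu_h/h$ has a locally finite limit $\tilde\mu$. It satisfies
$\tilde\mu(\cB f)=0$ for $f$ compactly supported there.

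Let $X=x-\pi/2$ mod $\pi$. Rescale $y$ to $Y$, by a factor depending on $V$, so
that $\cB$ is a positive multiple of
$Y\partial_X+2^{-1/2}\sin^2X\,\partial_Y^2$. For $Q=X^2+\sqrt2XY+Y^2$, a direct
calculation gives
\[
\big(Y\partial_X+2^{-1/2}X^2\partial_Y^2\big)\log Q
=\sqrt2\,Y^2(Y+\sqrt2X)^2/Q^2\ge0 .
\]
This expression and $XQ_Y$ have no common zero outside the origin. Let $\Phi$ be
convex, zero on $(-\infty,-3]$, strictly convex on $[-2,2]$ and linear on
$[3,\infty)$. Then, near the origin and uniformly for small $r$,
\[
\cB\,\Phi\big(\log(Q/r^2)\big)\ge c\,1_{A_r}-Cb^2,\qquad
A_r=\{r^2/3\le Q\le3r^2\}.
\]
Multiplying the test function by a fixed cutoff, we get
$\tilde\mu(A_r)\le C\log(1/r)$.

Finally take $f=y\,[1-\Theta(Q/r^2)]$. On $A_r$ we have
$|\cG f|\le Chr+O_r(h^2)$. Inside $A_r$ we have
$\cG f=\kappa h^2\Lambda\alpha+O(h^3)$, and
$\Lambda\alpha=-\sin\alpha\cos\alpha$ at a node. Dividing (\ref{almost}) by $h^2$
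gives $m_*\le Cr\log(1/r)$ for all small $r$. So $m_*=0$.

\emph{Step 5: $\alpha_*=0$.} Let $X$ be the signed distance in $x$ from a node.
Put $Y=(p/\kappa v)^{1/3}w/h$ and $r^2=X^2+Y^2$. We use a Lyapunov function of
Khasminskii's type \cite{Kh}. Define
\[
k(s)=\int_s^\infty(\sigma-\lambda_0)e^{(s^3-\sigma^3)/3}d\sigma,
\]
where $\lambda_0>0$ is fixed by $k(0)=0$. Then $k'-s^2k+s=\lambda_0$. At both
ends of the line, $k$ has the same asymptotic series $1/s-\lambda_0/s^2+\cdots$,
which can be differentiated term by term. Hence
\[
f=\log|X|+\int^{Y/X}k(s)\,ds,
\]
with the constants of integration matched at $X=0$, is smooth on $Y\ge0$, $r>0$.
Moreover $f-\log r$ is homogeneous of degree zero, $f_Y=0$ at $Y=0$, and
$(Y\partial_X+X^2\partial_Y^2)f=\lambda_0$.

Since $Xf_Y$ is bounded, for small $a>0$ the function $W=e^{-af}\asymp r^{-a}$
satisfies $(Y\partial_X+X^2\partial_Y^2)W\le-cW$. Its even extension in $Y$ has
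locally Lipschitz second derivatives for $r>0$. One step moves $(X,Y)$ by
$O(h^{1/2}r)$, so
\[
\cG W=c(v)h\,(Y\partial_X+X^2\partial_Y^2)W+O\big(h(r^2+h^{1/2})W\big),
\qquad c(v)>0 .
\]
After cutting $W$ off at a small fixed $r$, we have $\cG W\le h(C-cW)$
everywhere. Also $W(S_0)=0$ for small $h$, and $1+W$ changes by at most a factor
$2$ in a flight. Iteration bounds $\mathbb E[W(S_n^-);n\le\tau]$ uniformly in $n$
and $h$. Thus $\mu_h(r\le\lambda)\le C\lambda^a$, and $m_*=0$.
\end{proof}

\subsection{Dynamical regime}

By (\ref{mart}), (\ref{mom}) and Lemma~\ref{test}, the stopped process
$\psi(S_n)$ equals a martingale plus $\sum(\delta\Lambda\psi+h^4G_h)$, with $G_h$
tame. The error tends to zero in mean, uniformly for $n\le C h^{-4}$. This gives
tightness \cite[Theorems 3.9.1 and 3.9.4]{EK} of $(v,w)$ on the scale $1/\delta$.
Compact containment there follows because $V_n^2-C\delta n$ is a supermartingale.
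Taking $\psi=\varphi(v)$, for which $\Lambda\psi=0$, gives tightness of $v$ on the
scale $h^{-4}$.

\emph{First stage.} By Lemma~\ref{occ}(b), every limit on the scale $1/\delta$
solves the martingale problem for $\partial_w^2-w\partial_w$ with even test
functions. Its unique solution is $(v_0,|O_s|)$, so the stopping has no effect.
Since $KV^4-V^4\le C\delta(1+V^2)$ for all $v$, the moments $\mathbb EV_n^4$ stay
bounded on this scale. This proves Theorem~\ref{main}(i).

\emph{Second stage.} Let $\varphi\in C_c^\infty(J)$ and let $g$ be given by
(\ref{g}). Along a subsequence, $G_h=h^{-4}\cG g$ converges to a function $G$,
locally uniformly away from the resonances. Put $\bar G(v)=\int\av GM\,dw$. By
Lemma~\ref{occ}(a,c) and (\ref{mom}), $\mu_h(G_h)\to\mu(\bar G)$ on windows of
length proportional to $h^{-4}$. Hence $\varphi(v(t))-\int_0^t\bar G(v)\,dt'$ is a
martingale for every limit process, up to its exit from $J$.

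We find $\bar G$ by duality. Let $\rho\in C_c^\infty(J)$ and
$\Omega=\rho(v)M(w)/w$. Dominated convergence and the invariance of $\ell$ give
\begin{equation}\label{dual}
\int\bar G\rho\,dv=\lim_{h\to0}\e^{-2}\Big[\int(Kg-g)\,\Omega\,d\ell
+\int g\,(\Omega-\Omega\circ B)\,d\ell\Big].
\end{equation}

In the first integral, $K\varphi=\varphi$. For $f=g-\varphi=O(h)$, moving $K$
onto the Gaussian gives
\[
\int(Kf-f)M\,dw=\delta\,(b^2\cos^2\beta-1)\int fM''\,dw+O(\delta^2h).
\]
By (\ref{g}), $f$ is the sum of a term of size $O(h)$ that does not depend on $x$
and a term of integral norm $O(h^2|\log h|)$. Since $\av{b^2}=1$, the first
integral is $o(h^4)$.

For the second integral, (\ref{flight}) gives
\[
(\Omega\circ B-\Omega)\sin\alpha
=2\e q\,\Omega_\alpha\sin\alpha\,\sin(x+p\alpha)+O(\e^2),
\]
uniformly down to $\alpha=0$ and with Gaussian decay in $w$. The terms of
(\ref{g}) contribute as follows, up to $o(\e^2)$.
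\begin{itemize}
\item By the symmetry $x\mapsto-x$, the term $\varphi$ gives
\[
\tfrac12\int(\varphi\circ B-\varphi)(\Omega\circ B-\Omega)\,d\ell
=\e^2\int q^2\varphi_\alpha\Omega_\alpha\,d\ell .
\]
\item The term $\varphi^\sharp-\varphi$ gives the negative of this, because
$\av{\cos x\sin(x+p\alpha)}=\frac12\sin p\alpha$.
\item In the layer, $d\alpha\sim h\,dy$ and $q\sin(x+p\alpha)\to p\sin x$. The
part of $u^*$ that depends on $x$ is integrable, and $\int\av{u^*\sin x}dy=F$.
So $h\varphi_\alpha^ku^*$ gives
\[
-2p\e^2\int F(\nu)\,\varphi_\alpha\Omega_\alpha\big|_{\alpha=\alpha_k}
V^2\sin\alpha_k\,dV .
\]
\item The remaining terms are either $O(h)$ and independent of $x$, or of
integral norm $O(h^3|\log h|)$. They give nothing.
\end{itemize}
Since $\partial_\alpha=v\partial_w-w\partial_v$, we have
\[
\varphi_\alpha=-w\varphi',\qquad
\Omega_\alpha=-M\,[\rho'+(v+v/w^2)\rho].
\]
On the resonance, $w=v\tan\alpha_k$ and $V=v/\cos\alpha_k$. Therefore
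\[
\int\bar G\rho\,dv=-\sum_k\int D_k\varphi'
\Big[\rho'+\Big(v+\frac{\cot^2\alpha_k}{v}\Big)\rho\Big]dv ,
\]
that is, $\bar G=\cL\varphi$ for every subsequence.

By Theorem~\ref{main}(iii), proved independently in Sec.~\ref{exp}, the $D_k$ are
smooth and positive. So the limit is unique up to its exit from $J$. We show in
Sec.~\ref{ss} that it reaches neither endpoint. Letting $J$ increase to
$(0,\infty)$ removes the stopping.

Finally, apply the argument of the first stage to the $s/\delta$ collisions that
end at $n=\lfloor t/\e^2\rfloor$. Their initial laws are tight by (\ref{mom}). In
the limit, $v$ is constant and $w$ performs the reflected Ornstein--Uhlenbeck
motion for a time $s$. Letting $s\to\infty$ proves the last claim of
Theorem~\ref{main}(ii).

\subsection{Stationary state}\label{ss}

Put $D=\sum_kD_k$. Then $\cL\varphi=\rho_*^{-1}(D\rho_*\varphi')'$, where
\begin{equation}\label{rho}
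\frac{\rho_*'}{\rho_*}=-v-\frac{1}{vD}\sum_kD_k\cot^2\alpha_k .
\end{equation}
By Feller's test \cite{RW}, an endpoint is not reached if
$(D\rho_*)^{-1}|\int_1^v\rho_*|$ is not integrable there. At infinity this holds
because $D\rho_*\to0$. Near zero, $D\le Cv^3$ and $|\rho_*'/\rho_*|\le C/v$. So
$\int_v^1\rho_*\ge cv\rho_*(v)$, and the function is at least $c/v^2$.

A nonexplosive regular diffusion has a stationary probability exactly when
$\rho_*$ is integrable, and it then converges to it in total variation \cite{RW}.
For $p=3$ the only resonance is $\alpha_1=\pi/3$. The coefficient $D_1$ cancels
from (\ref{rho}), and
\[
\rho_*(v)\propto v^{-1/3}e^{-v^2/2}.
\]
Multiplying by $M(w)$ and using $dv\,dw=V\,dV\,d\alpha$ gives (\ref{P}). Also
$\overline{v^2}=2\Gamma(4/3)/\Gamma(1/3)=2/3$. This proves Theorem~\ref{stat}.

The outcome depends on $p$, which is absent from (\ref{old}). For $p=4$ we get
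$\rho_*\propto v^{-1}e^{-v^2/2}$, so the limiting diffusion has no stationary
probability at all.

\subsection{Scaling exponents}\label{exp}

We prove Theorem~\ref{main}(iii) with trial functions, in the spirit of
Ref.~\cite{FP}. Let $\|\cdot\|$ be the norm of $L^2(dx\,dy/2\pi)$, so that
$F=\nu\|b\chi_y\|^2$. If $e(x,y)$ has compact support and $\int ye\,dy=0$ for
every $x$, then
\[
\cT e=\partial_yj,\qquad j=e\sin x+\partial_x\int_{-\infty}^yy'e\,dy',
\]
and $j$ has compact support.

\emph{Lower bound.} Put $L=\max(1,\nu^{1/3})$ and $e=a(x)k(y/L)$. Here $k$ is an
even bump of integral one, $a$ vanishes near the nodes, and $\av{a\sin x}=1$.
Then $j=O(L^2)$. Testing $\cA\chi=-\sin x$ against $e$ gives
\[
L=\int\av{(\nu b^2e_y-j)\chi_y}\,dy\le CL^{5/2}\|b\chi_y\| .
\]
Thus $F\ge c\nu/L^3=c\min(\nu,1)$.

\emph{Upper bound.} Let $\hat I$ be a smooth function of $I$, equal to $I$ for
$|I|\ge3$ and to zero where $y^2+2\cos x\le4$. Then $g_0=\hat I-y$ is even in $x$
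and $\cT g_0=-\sin x$. Let $e$ be even in $x$, and put $g_1=g_0-e$. Insert
$\sin x=-\cT g_1-\partial_yj$ in (\ref{F}) and integrate by parts. Since
$\av{g_1\sin x}=0$, we get $F=\int\av{(\nu b^2\partial_yg_1+j)\chi_y}dy$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{var}
F\le2\nu\|b\,\partial_yg_1\|^2+2\nu^{-1}\|j/b\|^2 .
\end{equation}
The choice $e=0$ gives $F\le C\nu$.

For $\nu\ge1$, put $L(x)=\nu^{1/3}|b(x)|$ and
\[
e=\Theta(L/4)\,\big[g_0\,(1-\Theta(y/L))-c(x)k(y/L)\big].
\]
Here $k$ is an odd bump with $\int yk\,dy=1$, and $c(x)$ is fixed by
$\int ye\,dy=0$. For $|y|\ge4$ we have $g_0=2\cos x/(I+y)=O(|b|/|y|)$ and
$\partial_yg_0=O(|b|/y^2)$. Hence $c=O(|b|/L+L^{-2})$. Since $|L'/L|\le C/|b|$,
we get $j=O(L+1/|b|)$, supported in $|y|\le CL$ and $L\ge4$. The integral
$\int(\partial_yg_1)^2dy$ is $O(1)$ where $L\le8$ and $O(b^2L^{-3}+L^{-5})$
elsewhere. So (\ref{var}) gives
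\begin{align*}
F&\le C\nu\int_{L\le8}b^2dx+C\int_{L\ge4}\Big(\frac{\nu b^4}{L^3}
+\frac{\nu b^2}{L^5}+\frac{L^3}{\nu b^2}+\frac{L}{\nu b^4}\Big)dx\\
&\le C+C\int_{|b|\ge4\nu^{-1/3}}\big(|b|+\nu^{-2/3}|b|^{-3}\big)dx\le C .
\end{align*}
This completes the proof of Theorem~\ref{main}.

We can now read off the two crossovers. For $V_0\ll U$, Eq.~(\ref{first}) becomes
$\overline{V^2}\approx U^2(1-e^{-2\delta n})$ in the original units. This proves,
in our limit, the three scaling laws of Ref.~\cite{GOL}: growth as
$\eta\e\,n^{1/2}$, a plateau proportional to $\eta\e(1-\gamma)^{-1/2}$, and a
crossover $n_x\propto(1-\gamma)^{-1}$. The rate is twice that in (\ref{old}).

On a fixed interval $J$, the coefficient $D$ is comparable to $\min(\kappa,1)$
and $\rho_*'/\rho_*$ is bounded, both uniformly in $\kappa$. The mean exit time
of $v(t)$ from $J$ is therefore comparable to $1+1/\kappa$. In collisions, the
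second crossover is
\begin{equation}\label{nx}
n_x'\asymp\e^{-2}+\e^{-1/2}(1-\gamma)^{-1}.
\end{equation}
It exceeds $n_x$ by a factor of order at least $\e^{-1/2}$. It depends on $\e$
but not on $\eta$, so the evolution cannot be described by $\gamma$ and the
product $\eta\e$ alone.

\section{Connection with thermodynamics}\label{thermo}

Let $p=3$ and let $m$ be the mass of a particle. As in Ref.~\cite{GOL}, averages
are taken at equal collision number. By Theorem~\ref{stat}, the normal and
tangential motions have different temperatures,
\[
k_BT_\perp=mU^2,\qquad k_BT_\parallel=\tfrac23\,mU^2 .
\]
The kinetic temperature $T=m\overline{V^2}/2k_B$ is
\[
T=\frac{5}{24}\,\frac{m\eta^2\e^2}{k_B}\,\frac{1+\gamma}{1-\gamma}.
\]
The coefficient $1/8$ of Refs.~\cite{GOL,review} describes the first plateau of a
slow ensemble. In the final state, speed and angle are independent, as
Ref.~\cite{Hansen} assumed. The two averages left open there are
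$\overline{\sin^2\alpha}=3/5$ and $\overline{\cos^2p\theta}=1/2$.

The exponent $1/3$ has a simple origin. The wall makes $w$ Gaussian, while the
flight preserves $w\,dv\,dw$. The current through the island stops when
$\rho_*(v)M(w)/w$ has zero derivative in $\alpha$ at $\alpha=\pi/3$, and
$\cot^2(\pi/3)=1/3$. This mismatch comes from drawing the phase uniformly. It is
related to the known bias of static-wall mappings \cite{Karlis}, and it is absent
for walls that satisfy detailed balance \cite{CF}.

\section{Conclusion}\label{concl}

We have derived the evolution of the velocity distribution in the weakly deformed
dissipative oval billiard directly from the mapping. The known growth and plateau
form only the first stage. The second stage is the diffusion (\ref{L}), with the
crossover (\ref{nx}). For $p=3$ it ends in the explicit state (\ref{P}), whatever
the ratio $\kappa$ of dissipation to deformation.

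The results concern the static-wall mapping in the limit $\e\to0$ at fixed
$\kappa$, with a nonzero initial tangential velocity fixed in units of $U$. In
Theorem~\ref{stat} the limit $t\to\infty$ is taken last. We make no claim about
$n\to\infty$ at fixed $\e$, or about a finite displacement of the wall.

\end{document}
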